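\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Knot surgered elliptic surfaces for knots with few bridges]
{Knot surgered elliptic surfaces without 1- and 3-handles for knots with few bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Monden and Yabuguchi that the knot surgered elliptic surface $E(n)_{T(2,2h+1)}$ has a handle decomposition without 1- and 3-handles. We cut the manifold into two halves whose 1-handles cancel directly, with no Kirby diagram. The proof applies to every knot of bridge number at most $9n/2$, fibered or not.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}
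Many simply connected 4-manifolds carry exotic smooth structures, but the surgeries that produce them usually introduce 1- and 3-handles. Whether such handles are ever necessary is the subject of Problem 4.18 in Kirby's list \cite{Kirby}.
\begin{problem}
Let $X$ be a closed, simply connected, smooth 4-manifold. Can $X$ be built with no 1-handles? Can it be built with neither 1-handles nor 3-handles?
\end{problem}

We consider the manifold $E(n)_K$ obtained from the elliptic surface $E(n)$ by Fintushel--Stern surgery \cite{FS98} on a regular fiber, using a knot $K\subset\mathbb{S}^3$. Monden and Yabuguchi \cite{MY} answered both questions affirmatively when $K$ is the torus knot $T(2,2h+1)$. This knot has bridge number two, so their theorem is contained in the following.

\begin{thm}\label{thm:main}
Let $n\geq 1$, and let $K$ be a knot of bridge number at most $9n/2$. Then $E(n)_K$ has a handle decomposition consisting of one 0-handle, $12n-2$ 2-handles and one 4-handle. In particular, $E(n)_{T(2,2h+1)}$ has a handle decomposition without 1- and 3-handles for all $h,n\geq 1$.
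\end{thm}

The proof starts from the definition of $E(n)_K$ as the union of an elliptic fibration over a disk and $\mathbb{S}^1\times Y$, where $Y$ is the knot exterior. We cut the disk in two, cut the circle $\mathbb{S}^1$ in two, and join each half of the fibration to one half of $\mathbb{S}^1\times Y$. If $K$ has $k$ bridges, each of the two resulting pieces has $k+1$ 1-handles and no 3-handles, and $k+1$ vanishing cycles cancel the 1-handles. For $T(2,2h+1)$ this means three cancellations in each piece, whatever $h$ and $n$ are.

Let us compare this with earlier work. The proof in \cite{MY} uses the Lefschetz fibration of genus $2h+n-1$ on $E(n)_K$ \cite{FS04} and its explicit monodromy \cite{Yun}, and removes $4h+2n-2$ 1-handles from each half after a sequence of handle slides. Lee and Yun \cite{LY} extended that method to fibered two-bridge knots and to the three-bridge Stallings knots, by computing the vanishing cycles as words in a free group. Theorem~\ref{thm:main} covers these knots too.

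We borrow three ideas. Treating two halves separately and turning one upside down is the strategy of Baykur \cite{Baykur} and of \cite{MY}. The product of $Y$ with an interval underlies Akbulut's handle description of knot surgery \cite{Ak02}. Canceling the 1-handles of a bridge presentation against parallel vanishing cycles is due to Tange \cite{Tange}, as is the use of $9n$ such cycles for this purpose. He removed the 1-handles of $E(n)_K$ for bridge number at most $9n$, but did not treat the 3-handles. What we add is the splitting in Lemma~\ref{lem:split}, which lets that cancellation be carried out from both ends.

The problem has a longer history for the Dolgachev surfaces $E(1)_{p,q}$, obtained from $E(1)$ by logarithmic transforms of coprime multiplicities $p,q\geq2$. Contrary to a conjecture of Harer, Kas and Kirby \cite{HKK}, Yasui \cite{Yasui} removed the 1-handles of $E(1)_{2,3}$, and Akbulut \cite{Ak12} removed both its 1- and 3-handles; see also \cite{Ak09}. It is known that $E(1)_{p,q}$ is diffeomorphic to $E(1)_{T(p,q)}$ (see \cite{FS09}), and $T(p,q)$ is the closure of a braid on $\min\{p,q\}$ strands. Thus Theorem~\ref{thm:main} gives the following, which was proved in \cite{MY} for $\min\{p,q\}=2$.

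\begin{cor}
If $\min\{p,q\}\leq 4$, then $E(1)_{p,q}$ has a handle decomposition without 1- and 3-handles.
\end{cor}

Section~\ref{LF} recalls the facts we need on Lefschetz fibrations. Section~\ref{handles} describes the handles of a thickened knot exterior. In Section~\ref{EnK} we define $E(n)_K$ and choose its vanishing cycles, and Section~\ref{proof} contains the proof of Theorem~\ref{thm:main}.

\section{Basics of Lefschetz fibrations}\label{LF}
We use three standard facts, for which we refer to \cite[Chapter 8]{GS} and \cite{Kas}. Write $t_v$ for the right-handed Dehn twist about a curve $v$ in a regular fiber $F$. A system of disjoint paths from a regular value to the critical values determines the vanishing cycles, and the ordered product of their twists is the \emph{global monodromy}.

\begin{enumerate}
\item[(L1)] Let $M\to B$ be a Lefschetz fibration over a disk, and let $J\subset\partial B$ be an arc. Take a thin collar $C=J\times[0,1]$ of $J=J\times\{0\}$, and identify its preimage with $F\times C$. Suppose that disjoint paths from the critical values to points $p_1,\dots,p_m$ of $J\times\{1\}$ have vanishing cycles $v_1,\dots,v_m$. Then, relative to $F\times J$, the manifold $M$ is obtained from $F\times C$ by attaching 2-handles along the circles $v_j\times\{p_j\}$. Each $v_j$ may be chosen freely in its isotopy class.

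\item[(L2)] Replacing two adjacent factors $t_ut_v$ of the global monodromy by $t_{t_u(v)}t_u$ is realized by a change of the paths. This is called a \emph{Hurwitz move}.

\item[(L3)] There is a torus Lefschetz fibration $\pi:E(n)\to\mathbb{S}^2$ with global monodromy $(t_at_b)^{6n}$, where $a$ and $b$ meet transversely in one point. The twists $t_a,t_b$ generate the mapping class group $SL(2,\mathbb{Z})$ of the torus.
\end{enumerate}

\section{Handle decompositions}\label{handles}
Recall from \cite[Section 4.2]{GS} that handles with disjoint attaching regions can be attached in either order. Recall also that a 2-handle cancels a 1-handle if its attaching circle meets the belt sphere of the 1-handle transversely in exactly one point. This criterion does not involve the framing, so framings will play no role.

Let $Y=\mathbb{S}^3-\Int\nu(K)$ be the exterior of a knot $K$, and let $I$ be a closed interval. The next lemma is a form of the cancellation used in \cite{Tange}.

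\begin{lem}\label{lem:bridge}
Suppose that $K$ has a $k$-bridge presentation. Let $\mu_1,\dots,\mu_k$ be disjoint meridians in $\partial Y$, and let $s\in\Int I$. Attach 2-handles to $I\times Y$ along the circles $\{s\}\times\mu_j$, with any framings. The result has a handle decomposition with one 0-handle, $k-1$ 2-handles and no other handles.
\end{lem}

\begin{proof}
The bridge sphere divides $\mathbb{S}^3$ into balls $B_1$ and $B_2$, each meeting $K$ in a trivial tangle of $k$ arcs. Put $H=Y\cap B_1$ and $S=Y\cap\partial B_1$.

The bridge disks $\Delta_1,\dots,\Delta_k$ cut $H$ into a ball. Hence $H$ consists of a 0-handle and $k$ 1-handles with cocores $\Delta_j$. Any two families of $k$ disjoint meridians are isotopic in the torus $\partial Y$, up to numbering. So we may assume that $\mu_j$ encircles the $j$-th arc in $B_1$. It then meets $\partial\Delta_j$ transversely once, and it misses $S$ and the other bridge disks.

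In $B_2$, choose $k-1$ disjoint disks that separate the $k$ arcs from one another. Their neighborhoods are 2-handles attached to $H$ along $S$. The rest of $Y$ consists of $k$ copies of the exterior of an unknotted arc in a ball. Each copy is $(\text{annulus})\times[0,1]$ attached along $(\text{annulus})\times\{0\}$, so it is only a collar. Thus $Y$ is $H$ together with $k-1$ 2-handles.

Multiplying each handle by $I$ gives a decomposition of $I\times Y$ into handles of the same indices. The 2-handles are attached in $I\times S$, away from the circles $\{s\}\times\mu_j$, so we may attach the $k$ new 2-handles first. The circle $\{s\}\times\mu_j$ meets the belt sphere $\partial(I\times\Delta_j)$ transversely once and misses the other belt spheres. The new handles therefore cancel all the 1-handles.
\end{proof}

\section{Knot surgered elliptic surfaces}\label{EnK}
Write $\partial Y=\mu\times\lambda$, where $\mu$ is a meridian and $\lambda$ is the preferred longitude. Choose a disk $\Delta\subset\mathbb{S}^2$ of regular values of $\pi$, with $\pi^{-1}(\Delta)=F\times\Delta$, and set
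\[
D=\mathbb{S}^2-\Int\Delta,\qquad N=\pi^{-1}(D).
\]
Identify $F$ with $\mathbb{S}^1\times\mu$ in any way, and $\partial D$ with $\lambda$. The knot surgered elliptic surface is
\[
E(n)_K=N\cup(\mathbb{S}^1\times Y),
\]
where the two pieces are glued along
\[
\partial N=F\times\partial D=\mathbb{S}^1\times\mu\times\lambda=\mathbb{S}^1\times\partial Y.
\]
This is the usual gluing, as in \cite{FS04}, on which \cite{MY} and \cite{LY} are based. From now on, $a$ and $b$ denote the following curves in $F$:
\[
a=\{\mathrm{pt}\}\times\mu,\qquad b=\mathbb{S}^1\times\{\mathrm{pt}\}.
\]

\begin{lem}\label{lem:base}
Let $k\leq 9n/2$ be a positive integer. There is an arc cutting $D$ into disks $D_1$ and $D_2$ with the following property. Each $D_i$ contains $6n$ critical values, joined to the arc $J_i=D_i\cap\partial D$ by disjoint paths in $D_i$ whose vanishing cycles include $k$ copies of $a$ and one copy of $b$.
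\end{lem}

\begin{proof}
Take paths as in (L3), starting at the center of $\Delta$ and radial in $\Delta$. Dragging $\Delta$ around a loop of regular values, with the paths attached, changes all the vanishing cycles by the monodromy of that loop. By (L3), every element of $SL(2,\mathbb{Z})$ is such a monodromy. This group is transitive on ordered pairs of unoriented curves meeting once, so we may assume that the curves in (L3) are our $a$ and $b$.

Since $t_bt_a(b)=a$, two Hurwitz moves turn $t_bt_at_b$ into $t_at_bt_a$. Hence (L2) changes the global monodromy $(t_at_bt_at_b)^{3n}$ into
\[
(t_at_at_bt_a)^{3n}.
\]
The first $6n$ factors of this word include $\lceil 9n/2\rceil$ copies of $t_a$, the last $6n$ include $\lfloor 9n/2\rfloor$ copies, and both halves contain $t_b$. Cut $D$ along an arc that separates the first $6n$ paths from the last $6n$.
\end{proof}

For $k\leq 3n$, and so for $T(2,2h+1)$, the Hurwitz moves are not needed: one can halve the word $(t_at_b)^{6n}$ itself.

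\section{Proof of Theorem~\ref{thm:main}}\label{proof}
Let $k\leq 9n/2$ be the bridge number of $K$, and take $D_i$ and $J_i$ from Lemma~\ref{lem:base}, so that $\lambda=J_1\cup J_2$. Divide $\mathbb{S}^1$ into two arcs $I_1$ and $I_2$. For $i=1,2$, define
\[
N_i=\pi^{-1}(D_i),\qquad X_i=N_i\cup(I_i\times Y)\subset E(n)_K.
\]
The theorem follows from two lemmas about these pieces.

\begin{lem}\label{lem:split}
The manifold $X_i$ is obtained by gluing $N_i$ to $I_i\times Y$ along the solid torus $I_i\times\mu\times J_i$. After rounding corners, $E(n)_K$ is the union of $X_1$ and $X_2$ along their common boundary.
\end{lem}

\begin{proof}
The pieces $N_i$ and $I_j\times Y$ meet only in $\partial N$, where their intersection is
\[
(\mathbb{S}^1\times\mu\times J_i)\cap(I_j\times\mu\times\lambda)=I_j\times\mu\times J_i.
\]
Taking $j=i$ gives the first claim. The sets $X_1$ and $X_2$ cover $E(n)_K$ and lie on opposite sides of
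\[
X_1\cap X_2=(N_1\cap N_2)\cup(\partial I_1\times Y)\cup(I_1\times\mu\times J_2)\cup(I_2\times\mu\times J_1).
\]
Away from $\partial N$ this is a smooth hypersurface. In a bicollar of $\partial N$ it is the product of $\mu$ with a subset of $\mathbb{S}^1\times\lambda\times(-1,1)$. This subset consists of the annuli $\mathbb{S}^1\times\partial J_1\times(-1,0]$ and $\partial I_1\times\lambda\times[0,1)$, joined at level $0$ by the squares $I_1\times J_2$ and $I_2\times J_1$. Two faces meet along each edge, and the four faces at each vertex form a single cycle. It is therefore an embedded polyhedral surface, and we round its corners.
\end{proof}

\begin{lem}\label{lem:half}
Each $X_i$ has a handle decomposition with one 0-handle, $6n-1$ 2-handles and no other handles.
\end{lem}

We first deduce the theorem, and then prove Lemma~\ref{lem:half}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
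Turn the decomposition of $X_2$ given by Lemma~\ref{lem:half} upside down. By Lemma~\ref{lem:split}, $E(n)_K$ is then obtained from $X_1$ by attaching $6n-1$ 2-handles and a 4-handle. Applying Lemma~\ref{lem:half} to $X_1$ gives the required decomposition. Finally, $T(2,2h+1)$ is the closure of a 2-strand braid, so its bridge number is at most $2\leq 9n/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
Write $I=I_i$ and $J=J_i$, and let $I'$ be the other arc of $\mathbb{S}^1$. Let $C=J\times[0,1]$ be a collar of $J$ in $D_i$, and let $U$ be the solid torus $\mu\times C$. By (L1), $N_i$ is obtained from
\[
F\times C=\mathbb{S}^1\times U=(I\times U)\cup(I'\times U)
\]
by attaching $6n$ 2-handles along vanishing cycles in distinct fibers over $J\times\{1\}$.

Let $Y'$ be the union of $Y$ and $U$ along the annulus $\mu\times J\subset\partial Y$. Since $U$ is a collar on this annulus, $Y'$ is a copy of $Y$, and the circles $\mu\times\{p\}$ with $p\in J\times\{1\}$ are disjoint meridians in $\partial Y'$. By Lemma~\ref{lem:split},
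\[
X_i=(I\times Y')\cup(I'\times U)\cup(6n\text{ 2-handles}),
\]
where $I'\times U$ is attached along $\partial I'\times U$.

The first step is to remove the 1-handles of $I\times Y'$. Represent $a$ by $\{s\}\times\mu$ with $s\in\Int I$. By Lemma~\ref{lem:base}, $k$ of the 2-handles are attached along circles $\{s\}\times\mu\times\{p_j\}$. These circles miss $I'\times U$, so we may attach the $k$ handles directly to $I\times Y'$. By Lemma~\ref{lem:bridge}, the resulting manifold $X'$ consists of one 0-handle and $k-1$ 2-handles.

The second step is to add $I'\times U$. Divide $\mu$ into two arcs $m_1$ and $m_2$. Then
\[
h^1=I'\times m_1\times C,\qquad h^2=I'\times m_2\times C
\]
are a 1-handle attached to $X'$ and a 2-handle attached after it. Represent $b$ by $\mathbb{S}^1\times\{x\}$ with $x\in\Int m_1$. By Lemma~\ref{lem:base}, one of the unused 2-handles is attached along a circle $\mathbb{S}^1\times\{x\}\times\{p\}$. This circle misses $h^2$. It also misses the handles of the first step, which lie over other points of $J\times\{1\}$. It meets the belt sphere $\{\mathrm{pt}\}\times\partial(m_1\times C)$ of $h^1$ transversely in one point. We may thus attach this 2-handle before $h^2$, and it cancels $h^1$.

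Consequently, $X_i$ is obtained from $X'$ by attaching $h^2$ and the remaining $6n-k-1$ 2-handles. It has one 0-handle and $(k-1)+1+(6n-k-1)=6n-1$ 2-handles.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak02} S. Akbulut, \emph{Variations on Fintushel--Stern knot surgery on 4-manifolds}, Turkish J. Math. \textbf{26} (2002), 81--92.

\bibitem{Ak09} S. Akbulut, \emph{An infinite family of exotic Dolgachev surfaces without 1- and 3-handles}, J. G\"okova Geom. Topol. \textbf{3} (2009), 22--43.

\bibitem{Ak12} S. Akbulut, \emph{The Dolgachev surface. Disproving the Harer--Kas--Kirby conjecture}, Comment. Math. Helv. \textbf{87} (2012), 187--241.

\bibitem{Baykur} R. \.{I}. Baykur, \emph{On four-manifolds without 1- and 3-handles}, Proc. Amer. Math. Soc. \textbf{153} (2025), 2681--2685.

\bibitem{FS98} R. Fintushel and R. Stern, \emph{Knots, links, and 4-manifolds}, Invent. Math. \textbf{134} (1998), 363--400.

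\bibitem{FS04} R. Fintushel and R. Stern, \emph{Families of simply connected 4-manifolds with the same Seiberg--Witten invariants}, Topology \textbf{43} (2004), 1449--1467.

\bibitem{FS09} R. Fintushel and R. Stern, \emph{Six lectures on four 4-manifolds}, Low dimensional topology, IAS/Park City Math. Ser. 15, Amer. Math. Soc., 2009, 265--315.

\bibitem{GS} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{HKK} J. Harer, A. Kas and R. Kirby, \emph{Handlebody decompositions of complex surfaces}, Mem. Amer. Math. Soc. \textbf{62} (1986), no. 350.

\bibitem{Kas} A. Kas, \emph{On the handlebody decomposition associated to a Lefschetz fibration}, Pacific J. Math. \textbf{89} (1980), 89--104.

\bibitem{Kirby} R. Kirby, \emph{Problems in low-dimensional topology}, Geometric topology, AMS/IP Stud. Adv. Math. 2.2, Amer. Math. Soc., 1997, 35--473.

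\bibitem{LY} J. A. Lee and K.-H. Yun, \emph{Knot surgery 4-manifolds $E(n)_K$ without 1- and 3-handles}, arXiv:2601.11211.

\bibitem{MY} N. Monden and R. Yabuguchi, \emph{Knot surgered elliptic surfaces without 1- and 3-handles for a $(2,2h+1)$-torus knot}, arXiv:2503.06102.

\bibitem{Tange} M. Tange, \emph{Exotic elliptic surfaces without 1-handles}, arXiv:2501.03935.

\bibitem{Yasui} K. Yasui, \emph{Elliptic surfaces without 1-handles}, J. Topol. \textbf{1} (2008), 857--878.

\bibitem{Yun} K.-H. Yun, \emph{Twisted fiber sums of Fintushel--Stern's Lefschetz fibered 4-manifolds}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5853--5868.

\end{thebibliography}

\end{document}
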